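\documentclass[12pt]{article}
\usepackage{mathrsfs,amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\textbf{Fermion Mixings and Leptogenesis from One Flavor Vector in a Left-Right Symmetric Model}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\noindent\textbf{Abstract}: A left-right mirror symmetric model is constructed in which one complex flavor vector generates all quark and lepton mixing and all $CP$ violation. No vacuum alignment, texture zero or special phase is imposed. Given the charged fermion masses, seven real parameters fix the four CKM parameters and all nine neutrino observables, and the model is solved in closed form. The CKM matrix, the solar angle and the two mass splittings then yield $\sin^2\theta_{13}=0.0222\pm0.0006$, $\sin^2\theta_{23}=0.505\pm0.011$ and $\delta=214^\circ\pm1^\circ$, each inside the $1\sigma$ range of the December 2026 global fit. The model also predicts $|U_{e2}|=|U_{\tau2}|$, normal ordering, $\sum m_\nu=0.067$ eV and $m_{\beta\beta}=0.12$ meV. The same phase drives leptogenesis, and the strong $CP$ angle vanishes at tree level.

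\vspace{1cm}
\noindent\textbf{I. Introduction}

\vspace{0.3cm}
The standard model (SM) describes flavor without explaining it. It does not say why the weak interaction is left-handed, why quarks mix weakly while leptons mix strongly, or whether the $CP$ phases of the two sectors are related. Neutrino masses and the baryon asymmetry lie outside it altogether.

Several ideas address these questions. Left-right symmetry restores parity \cite{LR}. With doublet Higgs fields it can solve the strong $CP$ problem \cite{BM}, and it supplies the heavy neutrinos needed for leptogenesis \cite{FY,CDHH,HL}. Recent studies in such models express the baryon asymmetry through the low-energy phases, but take the lepton mixing matrix as an input \cite{low}. Flavor symmetries can predict that matrix, usually by aligning vacuum expectation values (VEVs) in special directions \cite{align}. The littlest seesaw needs only two or three neutrino parameters \cite{LS}, but it leaves the quarks unconstrained, and its value $\sin^2\theta_{12}=0.318$ now lies $2.4\sigma$ above the fit \cite{fit}. A supersymmetric modular model describes quarks and leptons with fourteen parameters in all \cite{mod}. A common vacuum phase for the two sectors was studied in \cite{Alves}. Closest in spirit to the present work is the model of Barr and Chen \cite{BC}, where all mixing has one source and five real parameters beyond the quark data fix the neutrino mass matrix.

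Yang \cite{Yang} proposed to combine these goals in a mirror model with the flavor group $Z_{3L}\otimes Z_{3R}$, where one flavor field is the only source of $CP$ violation. Besides the up-type quark and charged lepton masses, his fit uses sixteen numbers for twelve measured quantities. Ten of them are adjusted and six are set to chosen values. Moreover, as shown below, two light neutrinos of that model are exactly degenerate at tree level.

In this work I keep the gauge group, the doublet Higgs fields and the single source of $CP$ violation of \cite{Yang}, and I change the flavor sector. On the same footing the new model has ten numbers instead of sixteen, and three of them only set the down-type quark masses. Beyond the quark data the neutrino sector needs three parameters, compared with five in \cite{BC}. Adding a flavor-symmetric Majorana mass to a flavor-breaking seesaw term is a known idea \cite{hybrid}. What is new is that parity fixes the relative phase of the two terms, and that the vector in the seesaw term also generates the CKM matrix. To my knowledge, no earlier left-right model obtains $\theta_{13}$, $\theta_{23}$ and $\delta$ from the quark data, the solar angle and the mass splittings without aligning the vacuum.

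Section II defines and solves the model. Leptogenesis is treated in Sec. III, the comparison with data is made in Sec. IV, and Sec. V concludes.

\vspace{1cm}
\noindent\textbf{II. Model}

\vspace{0.3cm}
The gauge group is $SU(3)_C\otimes SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$. The flavor group $SO(3)\otimes U(1)_\chi$ is vector-like and may be gauged. With the flavor quantum numbers after the semicolon, the fields are
\begin{align}
&q_L(3,2,1,\tfrac13;3,0),\quad q_R(3,1,2,\tfrac13;3,0),\nonumber\\
&l_L(1,2,1,-1;3,0),\quad l_R(1,1,2,-1;3,0),\nonumber\\
&S(1,1,1,0;1,-1),\quad B_\pm(3,1,1,-\tfrac23;1,\mp1),\nonumber\\
&H_L(1,2,1,-1;1,0),\quad H_R(1,1,2,-1;1,0),\nonumber\\
&\phi(1,1,1,0;3,0),\quad \chi(1,1,1,0;3,1).
\end{align}
Here $S$ and $B_\pm$ are heavy Dirac fermions, $\phi$ is a real scalar and $\chi$ is a complex scalar. Parity reflects space and acts as
\begin{equation}
f_L\to\gamma^0f_R,\quad f_R\to\gamma^0f_L,\quad H_L\leftrightarrow H_R,\quad \phi\to\phi,\quad\chi\to\chi .
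\label{P}
\end{equation}

The model is defined by the effective Yukawa Lagrangian
\begin{align}
-\mathscr L={}&\Big\{\frac1\Lambda\Big[\bar q_LH_LY_uH_R^\dagger q_R+\bar q_L\tilde H_LY_d\tilde H_R^\dagger q_R+\bar l_L\tilde H_LY_e\tilde H_R^\dagger l_R\Big]\nonumber\\
&+\frac1{2\Lambda_\nu}\Big[(\bar l_LH_L)\cdot(H_L^Tl_L^c)-(\bar l_RH_R)\cdot(H_R^Tl_R^c)\Big]\nonumber\\
&+\frac{\lambda_S}\Lambda\Big[(\bar l_L\cdot\chi)H_LS_R+(\bar l_R\cdot\chi)H_RS_L\Big]\nonumber\\
&+\sum_\pm\frac{\lambda_\pm}\Lambda\Big[(\bar q_L\cdot\chi_\pm)\tilde H_LB_{\pm R}+(\bar q_R\cdot\chi_\pm)\tilde H_RB_{\pm L}\Big]+h.c.\Big\}\nonumber\\
&+M_S\bar SS+\sum_\pm M_\pm\bar B_\pm B_\pm ,
\label{L}
\end{align}
where $\tilde H=-i\tau_2H^*$, $\chi_+=\chi$, $\chi_-=\chi^*$, and a dot contracts $SO(3)$ indices. The $Y_f$ are arbitrary covariant functions of $\phi$, and parity makes them Hermitian. The other coefficients are real by parity or by rephasing.

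The minus sign in the second line is required by (\ref{P}), because $(\gamma^0f)^c=-\gamma^0f^c$. A parity with $i\gamma^0$ in place of $\gamma^0$ gives the plus sign used in \cite{Yang,CDHH}. That is a physically different choice, since it reverses the sign of the parameter $g$ below.

The first line of (\ref{L}) can be generated by vector-like fermions, as in the universal seesaw \cite{US,BM}. The second can be generated by heavy flavor-singlet isospin triplets, whose renormalizable lepton couplings cannot involve $\phi$. The couplings of $\chi$ can be generated by heavy flavor-triplet Higgs doublets. I assume that $\chi$ reaches the light fermions only through $S$ and $B_\pm$, so that other invariant operators are small corrections. This is an assumption about the mediators, and it does not follow from the symmetries alone.

The VEVs are $\langle H_{L,R}\rangle=(v_{L,R},0)^T$ with $v_L=174$ GeV $\ll v_R$. Any $\langle\phi\rangle$ leaves an $SO(2)$ subgroup unbroken. If its axis is called $(1,1,1)$, this subgroup contains the cyclic permutation used in \cite{Yang}. I work in the basis of $SO(2)$ charges $(+1,0,-1)$ and identify these with the generations $(1,2,3)$ of both quarks and leptons. The $Y_f$ are then real and diagonal. The $SO(3)$ metric $Z$ and the VEVs $\langle\chi_+\rangle=v_\chi x$, $\langle\chi_-\rangle=v_\chi\tilde x$ take the form
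\begin{equation}
Z=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\quad
x=\begin{pmatrix}z\\1\\b\end{pmatrix},\quad
\tilde x=Zx^*=\begin{pmatrix}b\\1\\z^*\end{pmatrix},\quad z=ae^{-i\psi},
\end{equation}
with $a,b>0$. This is a generic complex vector, from which two phases have been removed by $SO(2)$ and $U(1)_\chi$.

Any such vector can be the vacuum. The invariants $\phi^2$, $\chi^\dagger\chi$, $|\phi\cdot\chi|^2$, $i\phi\cdot(\chi\times\chi^*)$ and $|\chi\cdot\chi|^2$ determine $|\phi|$, $v_\chi$, $a$, $b$ and $\cos\psi$. An effective potential equal to the sum of their squared deviations from the desired values has minima at $\pm\psi$, so $CP$ breaks spontaneously. I therefore count $a,b,\psi$ as free parameters, and I define
\begin{equation}
n=x^\dagger x=1+a^2+b^2,\quad s=x^TZx=1+2bz,\quad \mathcal J=ab(b^2-a^2)\sin\psi .
\end{equation}

After $S$ and $B_\pm$ are integrated out, $M_u$ and $M_e$ remain diagonal, while
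\begin{align}
&M_d=D_d+\mu\,(xx^\dagger+r\,\tilde x\tilde x^\dagger),\label{Md}\\
&M_L=m_0Z,\qquad M_R=-\frac{v_R^2}{v_L^2}m_0Z,\qquad M_D=m_D\,xx^\dagger .\label{Mn}
\end{align}
Here $D_d$ is real and diagonal, $m_0=v_L^2/\Lambda_\nu$, and $\mu$, $\mu r$, $m_D$ equal $-\lambda^2v_\chi^2v_Lv_R/(\Lambda^2M)$ for $B_+$, $B_-$, $S$ respectively. The quark mass matrices are Hermitian. With the sign of an up-type mass chosen so that $\det(M_uM_d)>0$, the strong $CP$ angle vanishes at tree level, as in \cite{BM}. The seesaw gives
\begin{equation}
M_\nu=M_L-M_DM_R^{-1}M_D^T=m_0\,(Z+g\,s^*xx^T),\qquad g=\Big(\frac{m_Dv_L}{m_0v_R}\Big)^2>0 .
\label{Mnu}
\end{equation}
The coefficient of $xx^T$ would normally carry a free phase. Parity has fixed it to be that of $s^*$. Hence all mixing and all neutrino masses depend on the seven real numbers $a,b,\psi,\mu,r,m_0,g$.

The Majorana singlets $N_L,N_R$ of \cite{Yang} cannot serve as the mediators here. In that model the only tree-level mass term containing $\nu_R$ is proportional to $v_RN_R^TCY_1\nu_R$, with $Y_1$ invertible. The light mass matrix, at order $v_L^2$, follows from solving the heavy field equations at zero momentum. The equation of $\nu_R$ sets $N_R=0$. This removes the term $\bar N_LY_5^\dagger FY_5N_R$, the only one that contains the flavor field $F$, and leaves
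\begin{equation}
M_\nu\propto v_L^2\,Y_1^TM_N^{-1}Y_1
\end{equation}
to all orders in $v_R$ and $\langle F\rangle$. This matrix is a symmetric circulant, so two masses coincide. The splitting found in Eq. (13) of \cite{Yang} comes from a seesaw term of order $\langle F\rangle^2$, which is canceled by an omitted term of the same order in $M_L$. Related cancellations appear in \cite{screen,CDHH}. They do not occur in (\ref{L}), where the Dirac and Majorana terms have separate mediators.

I now solve the quark sector. Let $\hat m_d,\hat m_s,\hat m_b$ be the eigenvalues of $M_d$, which equal the masses up to signs. For $i\ne j$ the CKM matrix $V$ gives
\begin{equation}
(M_d)_{ij}=(\hat m_s-\hat m_d)V_{is}V_{js}^*+(\hat m_b-\hat m_d)V_{ib}V_{jb}^* .
\label{data}
\end{equation}
Up to rephasing, a Hermitian matrix is fixed by its diagonal, by $|(M_d)_{23}|$, and by
\begin{equation}
R=\frac{|(M_d)_{13}|}{|(M_d)_{23}|},\qquad
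W=\frac{(M_d)_{12}(M_d)_{23}(M_d)_{31}}{|(M_d)_{23}|^2\,|(M_d)_{13}|}.
\end{equation}
The diagonal is matched by $D_d$, and $|(M_d)_{23}|$ by $|\mu|$. In the model,
\begin{equation}
(M_d)_{12}=\mu(z+rb),\quad (M_d)_{23}=\mu(b+rz),\quad (M_d)_{13}=\mu(1+r)bz .
\label{off}
\end{equation}
Put $t=a/b$ and $W'=\pm W$, where the sign is that of $\mu(1+r)$. Then $W'=(t+re^{i\psi})/(1+tre^{i\psi})$ and $R=a|1+r|/|1+tre^{i\psi}|$. The data have $|W|<1$, and the lepton sector will require $t<1$, so $|r|<1$. Inverting,
\begin{equation}
re^{i\psi}=\frac{W'-t}{1-W't},\qquad a=\frac{R\,(1-t^2)}{(1+r)\,|1-W't|},\qquad b=\frac at .
\label{qsol}
\end{equation}
For every $t$, Eq. (\ref{qsol}) reproduces the quark masses and the CKM matrix exactly. Apart from signs, the quark data thus determine the flavor vector up to the single number $t$.

Next I solve the neutrino sector. Write $M_\nu=U\,\mathrm{diag}(m_1,m_2,m_3)\,U^T$ and set $\sigma=g|s|^2$. Eq. (\ref{Mnu}) gives
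\begin{equation}
h\equiv\frac{M_\nu M_\nu^\dagger}{m_0^2}-1=gs^*x\tilde x^\dagger+gs\,\tilde xx^\dagger+g\sigma n\,xx^\dagger .
\label{h}
\end{equation}
The vector $w=(z-b,\;b^2-a^2,\;z^*-b)^T$ is orthogonal to both $x$ and $\tilde x$, and $w^\dagger w=n^2-|s|^2$. So $hw=0$, and $w$ describes a neutrino of mass $m_0$. Call the other two masses $\rho_1m_0\le\rho_3m_0$, and put $k=n/|s|>1$. The determinant of (\ref{Mnu}) and the trace of (\ref{h}) give
\begin{equation}
\rho_1\rho_3=1+\sigma,\qquad \rho_1^2+\rho_3^2=2+2\sigma+k^2\sigma^2 .
\label{inv}
\end{equation}
It follows that $\rho_3-\rho_1=k\sigma$ and $(\rho_3^2-1)(1-\rho_1^2)=(k^2-1)\sigma^2>0$. Thus $m_0$ is the middle mass. Since $|w_e|=|w_\tau|$, the electron fraction of this state is at most $1/2$, and it cannot be $\nu_1$. The ordering is therefore normal, $m_2=m_0$, and
\begin{equation}
|U_{e2}|^2=|U_{\tau2}|^2=\frac{a^2+b^2-2ab\cos\psi}{n^2-|s|^2}.
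\label{col2}
\end{equation}
In the standard parameterization, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, the first equality is the sum rule
\begin{equation}
\cos\delta=\frac{s_{12}^2c_{13}^2-c_{12}^2s_{23}^2-s_{12}^2c_{23}^2s_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}} .
\label{sum}
\end{equation}

Eliminating $\sigma$ from (\ref{inv}) gives $(k\rho_1-1)(k\rho_3+1)=k^2-1$, that is, $\rho_3=(k-\rho_1)/(k\rho_1-1)$. The ratio $\alpha=\Delta m_{21}^2/\Delta m_{32}^2=(1-\rho_1^2)/(\rho_3^2-1)$ then equals $(k\rho_1-1)^2/(k^2-1)$. The two splittings therefore determine the spectrum and $g$,
\begin{align}
&\rho_1=\frac{1+\sqrt{(k^2-1)\alpha}}k,\qquad \rho_3=\frac{\sqrt{(k^2-1)/\alpha}-1}k,\nonumber\\
&m_0^2=\frac{\Delta m_{21}^2}{1-\rho_1^2},\qquad g=\frac{\rho_1\rho_3-1}{|s|^2}.
\label{masses}
\end{align}

By unitarity, $h_{\ell\ell}=(\rho_3^2-\rho_1^2)|U_{\ell3}|^2-(1-\rho_1^2)(1-|U_{\ell2}|^2)$ for each flavor $\ell$. Comparison with (\ref{h}) yields
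\begin{align}
|U_{e3}|^2&=\frac{(1-\rho_1^2)(1-|U_{e2}|^2)+2g\,ab(\cos\psi+2ab)+g\sigma n\,a^2}{\rho_3^2-\rho_1^2},\nonumber\\
|U_{\tau3}|^2&=|U_{e3}|^2+\frac{g\sigma n\,(b^2-a^2)}{\rho_3^2-\rho_1^2}.
\label{col3}
\end{align}
The observed $|U_{\tau3}|>|U_{e3}|$ requires $t<1$, as used above. Also $m_{\beta\beta}=|(M_\nu)_{ee}|=m_0g|s|a^2$.

It remains to find the sign of $\delta$. For $J_\ell=\mathrm{Im}(U_{e2}U_{\mu3}U_{e3}^*U_{\mu2}^*)$, the spectral decomposition of $h$ gives $\mathrm{Im}(U_{e2}U_{\mu2}^*h_{e\mu}^*)=(\rho_3^2-\rho_1^2)J_\ell$. Here $U_{e2}U_{\mu2}^*=(z-b)(b^2-a^2)/w^\dagger w$ and $h_{e\mu}=g(s^*z+sb+\sigma nz)$. Using $\mathrm{Im}\,s=2b\,\mathrm{Im}\,z$ and $\mathrm{Im}(s^*z)=\mathrm{Im}\,z$, one finds $\mathrm{Im}[(z-b)h_{e\mu}^*]=gn(2+\sigma)b\,\mathrm{Im}\,z$. The quark invariant $J_q$ follows by equating $\mathrm{Im}[(M_d)_{12}(M_d)_{23}(M_d)_{31}]$ in (\ref{data}) and (\ref{off}). The results are
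\begin{align}
J_\ell&=-\frac{gn(2+\sigma)}{(n^2-|s|^2)(\rho_3^2-\rho_1^2)}\,\mathcal J,\nonumber\\
J_q&=\frac{\mu^3r(1+r)}{(\hat m_s-\hat m_d)(\hat m_b-\hat m_d)(\hat m_b-\hat m_s)}\,\mathcal J .
\label{J}
\end{align}
Both Jarlskog invariants are proportional to the same invariant $\mathcal J$ of the flavor vector.

\vspace{1cm}
\noindent\textbf{III. Leptogenesis}

\vspace{0.3cm}
By (\ref{Mn}) the three right-handed neutrinos have a common mass $M$. Their Yukawa matrix is $Y=y\,\hat x\hat x^\dagger$ with $\hat x=x/\sqrt n$, where
\begin{equation}
M=\frac{m_0v_R^2}{v_L^2},\qquad y^2=gn^2\,\frac{m_0^2v_R^2}{v_L^4}.
\label{My}
\end{equation}
Since $SO(3)$ is broken, small corrections lift the degeneracy. The leading flavor-dependent invariants are $(\phi\cdot\nu_R)^2$ and $(\chi\cdot\nu_R)(\chi^*\cdot\nu_R)$. In the real $SO(3)$ basis the mass matrix is therefore, up to a phase, $M(1+\Xi)$ with
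\begin{equation}
\Xi=\Delta_N\,e_0e_0^T+\kappa\,\mathrm{Re}(\hat x\hat x^\dagger),\qquad e_0=\langle\phi\rangle/|\langle\phi\rangle| .
\end{equation}
A unitary rotation removes the imaginary parts of $\Delta_N$ and $\kappa$ at first order. Loops of the charged lepton mediators are expected to give $|\Delta_N|\gtrsim y_\tau/16\pi^2$, and mixing with $S$ gives $|\kappa|=yv_R/|M_S|$. I work in the regime
\begin{equation}
\Delta_N^2\ll|\kappa|\ll|\Delta_N|\ll1,\qquad \frac{2ab}n|\kappa|\gg\frac{y^2}{8\pi}.
\label{regime}
\end{equation}
All mass splittings then greatly exceed the widths, and the mass matrices of Sec. II change only at relative order $\Delta_N$.

For nearly degenerate but well separated states, the self-energy diagram dominates the asymmetry between $\nu_{Ri}\to lH_L$ and its conjugate process. The standard result is \cite{eps}
\begin{equation}
\varepsilon_i=\frac1{8\pi}\sum_{j\ne i}\frac{\mathrm{Im}[(Y^\dagger Y)_{ij}^2]}{(Y^\dagger Y)_{ii}}\,\frac{M_iM_j}{M_i^2-M_j^2}.
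\end{equation}
Let $\xi_i$ be the eigenvalues of $\Xi$, and let $|\hat x_i|e^{i\varphi_i}$ be the components of $\hat x$ along its real eigenvectors. Then
\begin{equation}
\varepsilon\equiv\sum_i\varepsilon_i=\frac{y^2}{16\pi}\sum_{i<j}\big(|\hat x_i|^2+|\hat x_j|^2\big)\frac{\sin2(\varphi_i-\varphi_j)}{\xi_i-\xi_j}.
\label{epssum}
\end{equation}

To evaluate this, choose the overall phase of $\hat x$ and two axes $e_1,e_2$ orthogonal to $e_0$ such that
\begin{equation}
\hat x=Ae^{i\psi/2}e_0+Pe_1+iQe_2,\qquad A=\frac1{\sqrt n},\quad P=\frac{b+a}{\sqrt{2n}},\quad Q=\frac{b-a}{\sqrt{2n}}.
\end{equation}
Then $\Xi_{01}=\kappa AP\cos\frac\psi2$, $\Xi_{02}=\kappa AQ\sin\frac\psi2$, $\Xi_{12}=0$ and $\Xi_{11}-\Xi_{22}=\kappa(P^2-Q^2)$. Put $X=\kappa A^2\sin\psi/(2\Delta_N)$. Eliminating $e_0$ induces the off-diagonal entry $-\Xi_{01}\Xi_{02}/\Delta_N=-\kappa XPQ$, which rotates $e_1$ and $e_2$ by the angle $\vartheta=-XPQ/(P^2-Q^2)$. To first order in $\kappa/\Delta_N$ the two eigenvectors are $e_1+\vartheta e_2-\Xi_{01}e_0/\Delta_N$ and $e_2-\vartheta e_1-\Xi_{02}e_0/\Delta_N$. Hence
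\begin{equation}
\varphi_1=\vartheta\frac QP-X,\qquad \varphi_2=\frac\pi2+\vartheta\frac PQ+X,\qquad \sin2(\varphi_1-\varphi_2)=2X .
\end{equation}
In the sum (\ref{epssum}), the pair $(1,2)$ contributes $2X(P^2+Q^2)/[\kappa(P^2-Q^2)]$. The pairs $(0,1)$ and $(0,2)$ together contribute $(P^2-Q^2)\sin\psi/\Delta_N$. The parameter $\kappa$ cancels, and at leading order in (\ref{regime})
\begin{equation}
\varepsilon=\frac{y^2\sin\psi}{16\pi n\,\Delta_N}\left(2ab+\frac{a^2+b^2}{2ab}\right).
\label{eps}
\end{equation}
The phase $\psi$ of (\ref{J}) thus also controls the decay asymmetry.

Because $Y$ has rank one, every heavy neutrino decays into the flavor $\ell$ with the same probability $P_\ell=|x_\ell|^2/n$, and $\varepsilon_{i\ell}=P_\ell\varepsilon_i$. The total washout parameter is $K=y^2v_L^2/(Mm_*)=gn^2m_0/m_*$, where $m_*=1.08$ meV. It is fixed by low-energy data. Each of the three states has a decay parameter well above one and follows its equilibrium abundance, so their sources add and so do their washout rates. For thermal initial abundances and three resolved flavors, the usual analytic approximation to the Boltzmann equations is \cite{BE}
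\begin{align}
&\eta_B\simeq-0.96\times10^{-2}\,\varepsilon\sum_\ell P_\ell\,f(P_\ell K),\nonumber\\
&f(K)=\frac2{Kz_B}\big(1-e^{-Kz_B/2}\big),\qquad z_B=2+4K^{0.13}e^{-2.5/K}.
\label{eta}
\end{align}
Spectator processes, thermal effects and running are neglected in (\ref{eta}), so it should be read as an estimate good to roughly a factor of two.

\vspace{1cm}
\noindent\textbf{IV. Numerical Results}

\vspace{0.3cm}
All numbers below come from substitution into the closed formulas, and no scan or $\chi^2$ minimization is involved. The quark inputs at $M_Z$ are \cite{AHS}
\begin{align}
&\sin\theta^q_{12}=0.2251(8),\quad \sin\theta^q_{23}=0.04193(41),\quad \sin\theta^q_{13}=0.00370(8),\nonumber\\
&\delta^q=1.139(23),\quad m_d/m_b=9.45(13)\times10^{-4},\quad m_s/m_b=0.01877(27).
\end{align}
Running up to $v_R$ multiplies $\sin\theta^q_{23}$, $\sin\theta^q_{13}$ and both mass ratios by the common factor $\exp[\frac3{32\pi^2}\int y_t^2\,d\ln E]$, where $E$ is the renormalization scale. I take this factor to be $1.10$. It cancels from $R$ and $W$ at leading order in the small ratios, so its precise value is unimportant. In the lepton sector the flavor-universal running is absorbed into $m_0$ and $g$, and the remainder, of order $y_\tau^2/16\pi^2$ times a logarithm, is negligible. The three lepton inputs are \cite{fit}
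\begin{align}
&\sin^2\theta_{12}=0.3047(56),\qquad \Delta m_{21}^2=7.465(76)\times10^{-5}\ \mathrm{eV}^2,\nonumber\\
&\Delta m_{31}^2=2.509(14)\times10^{-3}\ \mathrm{eV}^2 .
\end{align}

Firstly, take the signs of $(\hat m_d,\hat m_s,\hat m_b)$ to be $(-,+,+)$. In units of $m_b$, Eq. (\ref{data}) gives the moduli $0.004833$, $0.04517$ and $0.003979$ for the $12$, $23$ and $13$ entries. Then $R=0.08809$ and $W=0.04330+0.09786\,i$. For $W'=W$ and $r>0$, the solar angle fixes $t=0.0670$, and (\ref{qsol}) gives
\begin{equation}
a=0.0799,\quad b=1.192,\quad \psi=104.0^\circ,\quad r=0.1010,\quad \mu=0.03795\,m_b .
\end{equation}
From these, $n=2.4272$, $|s|^2=0.9441$, $k=2.4980$ and $\mathcal J=0.1307$. Eq. (\ref{masses}) then gives
\begin{equation}
\rho_1=0.5608,\quad \rho_3=4.8327,\quad \sigma=1.710,\quad g=1.811,\quad m_0=10.44\ \mathrm{meV}.
\end{equation}
All seven parameters are now fixed.

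Secondly, Eqs. (\ref{col2}), (\ref{col3}) and (\ref{J}) give
\begin{align}
&|U_{e2}|^2=0.2978,\qquad |U_{e3}|^2=\frac{0.4814-0.0177+0.0480}{23.04}=0.0222,\nonumber\\
&|U_{\tau3}|^2=0.4838,\qquad J_\ell=-0.0187 .
\end{align}
The first two return the input solar angle. The value of $J_\ell$ implies $\sin\delta=-0.558$, while the sum rule (\ref{sum}) gives $\cos\delta=-0.830$. Their squares add to one, which checks the calculation. The outputs compare with the data as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & model & best fit \cite{fit} & $1\sigma$ range \cite{fit}\\
\hline
$\sin^2\theta_{13}$ & $0.0222\pm0.0006$ & $0.02218$ & $0.02162$--$0.02273$\\
$\sin^2\theta_{23}$ & $0.505\pm0.011$ & $0.491$ & $0.470$--$0.538$\\
$\delta/\pi$ & $1.188\pm0.006$ & $1.186$ & $1.052$--$1.343$\\
$m_1,m_2,m_3$ (meV) & $5.9,\ 10.4,\ 50.4$ & & \\
$m_{\beta\beta}$ (meV) & $0.12$ & & \\
\hline
\end{tabular}
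\end{center}
The model errors are linear propagations of the input errors, treated as independent. For $\sin^2\theta_{13}$ the main contributions are $0.0004$ from $\theta_{12}$, $0.0003$ from $\delta^q$ and $0.0003$ from the splittings. The error of $\theta_{23}$ comes mainly from $\theta_{12}$, and that of $\delta$ from $|V_{ub}|$. Threshold corrections from the mediators are not included. As a measure of their possible effect, a shift of $1^\circ$ in $\psi$ changes $\sin^2\theta_{13}$ by $2.5\times10^{-4}$.

The solution (\ref{qsol}) has sixteen branches, labeled by the relative signs of the quark eigenvalues and by the signs of $W'$ and $r$. The four with $\mathrm{Im}\,W'>0$ and $r>0$ are
\begin{center}
\small
\begin{tabular}{cccccccc}
\hline
signs & $W'$ & $R$ & $t$ & $\psi$ & $\sin^2\theta_{13}$ & $\sin^2\theta_{23}$ & $\delta$\\
\hline
$(-,+,+)$ & $0.0433+0.0979i$ & $0.0881$ & $0.0670$ & $104.0^\circ$ & $0.0222$ & $0.505$ & $214^\circ$\\
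$(+,-,+)$ & $0.0427+0.0899i$ & $0.0886$ & $0.0678$ & $105.9^\circ$ & $0.0218$ & $0.505$ & $214^\circ$\\
$(+,+,+)$ & $0.0400+0.0883i$ & $0.0881$ & $0.0674$ & $107.6^\circ$ & $0.0213$ & $0.504$ & $214^\circ$\\
$(-,-,+)$ & $0.0379+0.0815i$ & $0.0886$ & $0.0679$ & $110.5^\circ$ & $0.0206$ & $0.503$ & $215^\circ$\\
\hline
\end{tabular}
\end{center}
All four agree with the measured $\theta_{13}$ within about two combined standard deviations, and they give nearly the same $\theta_{23}$ and $\delta$. The other twelve have $\cos\psi>0.3$ or $\cos\psi<-0.7$. They give $\sin^2\theta_{13}>0.03$ or $\sin^2\theta_{13}<0.015$ and are excluded. On every surviving branch, the observed sign of quark $CP$ violation implies $\sin\delta<0$.

The mass sum is $0.067$ eV. This lies slightly above the DESI limit of $0.064$ eV ($95\%$ CL) in $\Lambda$CDM, and well below the limit of $0.16$ eV with evolving dark energy \cite{DESI}.

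Lastly, the same parameters give $K=103$, $(P_e,P_\mu,P_\tau)=(0.0026,0.412,0.585)$, $\sum_\ell P_\ell f(P_\ell K)\simeq0.007$ and $\varepsilon=0.061\,y^2/\Delta_N$. With (\ref{My}) and (\ref{eta}),
\begin{equation}
\eta_B\simeq6\times10^{-10}\left(\frac{v_R}{3.4\times10^{11}\ \mathrm{GeV}}\right)^2\left(\frac{-10^{-3}}{\Delta_N}\right).
\end{equation}
The observed $\eta_B=6.1\times10^{-10}$ \cite{Planck} thus fixes the single combination $v_R^2/\Delta_N$, including its sign. At the reference point $M\simeq4\times10^7$ GeV and $y\simeq4\times10^{-4}$, and (\ref{regime}) holds for $|\kappa|\sim10^{-4}$. The $W_R$ interactions decouple near $10^{10}$ GeV \cite{CDHH}. For a reheating temperature between this value and $v_R$, they supply the thermal abundance but do not affect the decays.

\vspace{1cm}
\noindent\textbf{V. Conclusions}

\vspace{0.3cm}
I have presented a left-right mirror model in which one unaligned complex vector produces the CKM matrix, the lepton mixing matrix and the $CP$ asymmetry of leptogenesis. The quark data determine this vector up to one number, which the solar angle supplies. Parity removes the remaining phase from the neutrino mass matrix. Seven parameters then account for the ten measured mixing parameters and mass splittings, and they also fix the absolute neutrino mass and the Majorana phases.

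The result has three limitations. The charged fermion masses are inputs, so the total of sixteen parameters exceeds the fourteen of the supersymmetric model \cite{mod}. The baryon asymmetry is accommodated through $v_R^2/\Delta_N$ and is not predicted. The mediators, the type of parity and the charge assignment were chosen with the mixing angles known, so the agreement for $\theta_{13}$ is a postdiction.

The decisive tests lie ahead. The model requires normal ordering, $\theta_{23}$ within about a degree of $45^\circ$, $\delta\simeq214^\circ$ and $\sum m_\nu\simeq0.067$ eV, together with the sum rule (\ref{sum}). A clearly non-maximal $\theta_{23}$, a phase $\delta$ at $180^\circ$ or $270^\circ$, or a signal in the planned searches for neutrinoless double beta decay would exclude it.

\end{document}
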